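\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\fp}{\operatorname{fp}}
\begin{document}
\title{Compressibility shift and nodal surface of resonant Kelvin-wave conversion in four spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the long-wavelength four-wave coupling of Kelvin waves on a Gross--Pitaevskii (GP) vortex surface in four spatial dimensions for every nondegenerate resonant quartet. The coupling has a differentiable asymptotic expansion to all orders in the wave number \(q\), and its leading term is elementary. For perpendicular waves with wave-number ratio \(\lambda\) scattering into their mirror images, the first correction is \(-\lambda^4q^6\ln^2q/[4\pi(1+\lambda^2)]\) to leading logarithm. It comes from the compressibility of the fluid and contains no core constant. The known conversion zero near \(\lambda=1.469\) is therefore locally unique and simple, and it is displaced by \(-2.45\,q^2\ln^2q\). The family has exactly one further zero, near \(\lambda=8.613\). Both lie at the rim of a two-sheeted nodal surface in the resonant manifold.
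\end{abstract}
\maketitle

Kelvin waves carry energy along quantized vortices, and their nonlinear coupling decides how it passes between wavelengths [1--3]. The coupling has a local part set by vortex tension and a nonlocal part carried by the circulating fluid [4]. On a line, resonant scattering of two waves into two is trivial. A vortex surface in four spatial dimensions [5--7] admits nontrivial quartets, and the local part drops out when the incoming wavevectors are perpendicular [8].

Yang, Xu, Li and Lu [9] used this cancellation to find a zero of the remaining interaction. They took perpendicular waves of wave numbers \(\lambda q\) and \(q\) scattering into their mirror images. For \(7/5\le\lambda\le3/2\) they matched the GP coupling to an incompressible-fluid function \(q^4f(\lambda)\), with an error bound of order \(q^4/\ln^2q\). The microscopic zeros then converge to \(\lambda_*\simeq1.469\). That work leaves open whether the zero is unique at fixed \(q\), what law governs the displacement seen in its data, and whether the matching holds for other quartets.

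Here we answer these three questions. We expand the GP coupling to all orders for every nondegenerate resonant quartet, give the leading term in closed form, and evaluate the leading correction on the reflected family. Our method is matched asymptotic expansion, which has been applied formally to vortex lines [10] and recently carried to arbitrary order for closed GP filaments [11]. We use it to compute the action of four interacting modes, which yields the scattering amplitude.

We work with the GP equation in the units of Ref.~[9],
\[
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi,
\tag{1}
\]
in which the sound speed is one. The four Kelvin modes have unit Krein norm and tangent wavevectors \(qk_i\), with \(k_1+k_2=k_3+k_4\). Their exact GP frequencies are resonant. The coupling \(g_{\rm GP}\) of the process \(1+2\leftrightarrow3+4\) includes the contact term and all three pair responses [12, Sec.~S2]. Define
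\[
\begin{gathered}
a_i=|k_i|^2,\quad c=k_1\cdot k_2,\quad c'=k_3\cdot k_4,\\
S=|k_1+k_2|^2,\quad T=|k_1-k_3|^2,\quad U=|k_1-k_4|^2 .
\end{gathered}
\tag{2}
\]
A quartet is nondegenerate if \(a_i,S,T,U\) are all positive. Put \(\ell=\ln(1/q)\) and \(\Lambda=\ell+\tau_0+\ln2-\gamma_E\). Here \(\gamma_E\) is Euler's constant, and \(\pi(\ln R+\tau_0)\) is the energy of a planar vortex within a large radius \(R\).

Uniformly on compact sets of nondegenerate resonant quartets,
\[
g_{\rm GP}\sim q^4\bigl(g_0+q^2g_1+q^4g_2+\cdots\bigr),
\tag{3}
\]
where each \(g_n\) is a polynomial in \(\ell\) and \(g_1\) has degree at most three [12, Sec.~S3]. The series can be differentiated along the resonant manifold. Its first term is
\[
\begin{aligned}
16\pi g_0={}&S^2\ln S+(a_1-a_3)(a_4-a_2)\ln T\\
&+(a_1-a_4)(a_3-a_2)\ln U\\
&-\sum_{i=1,2}a_i(a_i+2c)\ln a_i\\
&-\sum_{i=3,4}a_i(a_i+2c')\ln a_i\\
&+TU-a_1a_2-a_3a_4+4(1-2\Lambda)cc' .
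\end{aligned}
\tag{4}
\]
The core enters only through \(\Lambda\). For mirror-image quartets at any incidence angle, (4) reduces to the fluid formula in Eq.~(S47) of Ref.~[9].

The perpendicular reflected family of Ref.~[9] is
\[
\begin{gathered}
k_1=(\lambda,0),\qquad k_2=(0,1),\\
k_3=\frac{(\lambda^3-\lambda,\,2\lambda^2)}{1+\lambda^2},\qquad
k_4=\frac{(2\lambda,\,1-\lambda^2)}{1+\lambda^2}.
\end{gathered}
\tag{5}
\]
It is resonant for every \(q\), and we may take \(\lambda>1\). On it \(g_0=f(\lambda)\), where, with \(x=\lambda^2\),
\[
\begin{aligned}
8\pi f={}&(x-1)^2\ln(x-1)-x^2\ln x\\
&+2x\ln(x+1)+x-\frac{8x^2}{(x+1)^2}.
\end{aligned}
\tag{6}
\]

Two kinds of terms correct this limit. The bulk fluid is compressed by the Bernoulli pressure of the waves. The core contributes a bending energy, a logarithmic inertia [13,14], and a coupling of its missing density to the local pressure. The core terms could produce \(q^6\ell^3\), but on (5) their direct contribution is only \(O(q^6\ell)\). The inertia also changes the mode normalization, and this cancels the part of the bulk term proportional to \(f\). What remains is
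\[
\frac{g_{\rm GP}}{q^4}=f(\lambda)-\frac{\lambda^4}{4\pi(1+\lambda^2)}\,q^2\ell^2+O(q^2\ell).
\tag{7}
\]
The small parameter \(q\ell\) is of the order of the Kelvin phase velocity divided by the sound speed. The correction is negative at every ratio.

The function \(f\) has exactly two zeros for \(\lambda>1\), and both are simple [12, Sec.~S4]. Take any compact interval in \((1,\infty)\) with both zeros in its interior. Since (7) can be differentiated, \(g_{\rm GP}\) has exactly two zeros in that interval for small \(q\). They are simple, and each obeys
\[
\lambda_q=\lambda_0+\frac{\lambda_0^4\,q^2\ell^2}{4\pi(1+\lambda_0^2)f'(\lambda_0)}+O(q^2\ell),
\tag{8}
\]
where \(\lambda_0\) is the corresponding zero of \(f\). The two terms evaluate to
\[
\begin{aligned}
\lambda_q&\simeq1.4691-2.45\,q^2\ell^2,\\
\lambda_q&\simeq8.613+7.8\times10^2\,q^2\ell^2 .
\end{aligned}
\tag{9}
\]
Compressibility thus widens the interval on which the coupling is negative.

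Table~I compares these formulas with the GP values published in Ref.~[9]. Define \(\ell_{\rm eff}\) as the value of \(\ell\) that makes the two explicit terms of (7) reproduce a published coupling. Equation (7) predicts that \(\ell_{\rm eff}-\ell\) stays bounded, and it lies between \(-0.3\) and \(-0.18\). The leading-logarithm root shift is too large by about \(45\%\) at \(q=0.1\) and about \(20\%\) at \(q=0.025\), in line with its relative error \(O(1/\ell)\).

\begin{table}[t]
\caption{Comparison with Tables S8 and S9 of Ref.~[9]. The entries are arithmetic on those published values, with nothing fitted. \(\ell_{\rm eff}\) is taken at \(\lambda=1.40\). The last column interpolates the published couplings linearly. Ranges reflect the spread reported there.}
\begin{tabular}{ccccc}
\toprule
\(q\)&\(\ell\)&\(\ell_{\rm eff}\)&\(\lambda_q\), Eq.~(9)&\(\lambda_q\), Ref.~[9]\\
\midrule
0.1&2.30&2.06&1.339&1.380\\
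0.05&3.00&2.71&1.414&1.428\\
0.025&3.69&3.39--3.51&1.448&1.451--1.452\\
\bottomrule
\end{tabular}
\end{table}

The general formula also locates the zeros off the reflected family. Resonance forces \(c'=c+O(1/\Lambda)\), so the tension term in (4) is close to \(-\Lambda c^2/2\pi\). Every zero therefore has \(c=O(\Lambda^{-1/2})\). Fix the total momentum and the directions of \(k_1-k_2\) and \(k_3-k_4\), and let \(f_\perp\) be the value of (4) at \(c=c'=0\). For small \(q\) there is no zero in \(c\) where \(f_\perp<0\). Where \(f_\perp>0\) there are exactly two,
\[
c=\pm\sqrt{2\pi f_\perp/\Lambda}+O(1/\Lambda).
\tag{10}
\]
The nodal set thus consists of two sheets that meet near \(f_\perp=0\) [12, Sec.~S4]. The zeros (9) lie at this rim.

The long-wavelength coupling and its zeros are now known on the whole nondegenerate resonant manifold. The statements are asymptotic. We have not made the threshold in \(q\) explicit or evaluated the coefficient of \(q^6\ell\), and soft and forward limits are excluded. Those limits are what is still needed to use (4) in a kinetic equation for the surface. The same reduced action should also give the compressible corrections to six-wave scattering on ordinary vortex lines [2,3].

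\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item E. Kozik and B. Svistunov, \emph{Kelvin-wave cascade and decay of superfluid turbulence}, Phys. Rev. Lett. \textbf{92}, 035301 (2004).
\item J. Laurie, V. S. L'vov, S. Nazarenko, and O. Rudenko, \emph{Interaction of Kelvin waves and nonlocality of energy transfer in superfluids}, Phys. Rev. B \textbf{81}, 104526 (2010).
\item E. Kozik and B. V. Svistunov, \emph{Symmetry-respecting Hamiltonian of Kelvin waves: The ultraviolet origin of a long-standing infrared paradox}, arXiv:2612.49576.
\item B. Horn, A. Nicolis, and R. Penco, \emph{Effective string theory for vortex lines in fluids and superfluids}, J. High Energy Phys. \textbf{10} (2015), 153.
\item B. N. Shashikanth, \emph{Vortex dynamics in \(\mathbb R^4\)}, J. Math. Phys. \textbf{53}, 013103 (2012).
\item B. Khesin, \emph{Symplectic structures and dynamics on vortex membranes}, Mosc. Math. J. \textbf{12}, 413 (2012).
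\item B. McCanna and H. M. Price, \emph{Superfluid vortices in four spatial dimensions}, Phys. Rev. Research \textbf{3}, 023105 (2021).
\item M. A. Mojahed and T. Brauner, \emph{Nonrelativistic effective field theories with enhanced symmetries and soft behavior}, J. High Energy Phys. \textbf{03} (2022), 086.
\item W. Yang, X. Xu, C. Li, and K. Lu, \emph{Geometry-controlled zeros of resonant Kelvin-wave conversion in four spatial dimensions}, arXiv:2610.29218.
\item L. M. Pismen and J. Rubinstein, \emph{Motion of vortex lines in the Ginzburg--Landau model}, Physica D \textbf{47}, 353 (1991).
\item M. del Pino, R. Juneman, M. Musso, and J. Wei, \emph{On the vortex filament conjecture for the Gross--Pitaevskii equation}, arXiv:2609.13078.
\item Supplemental Material below: flow integrals, the GP coupling, matching to all orders, and the zeros.
\item J.-M. Duan and A. J. Leggett, \emph{Inertial mass of a moving singularity in a Fermi superfluid}, Phys. Rev. Lett. \textbf{68}, 1216 (1992).
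\item D. J. Thouless and J. R. Anglin, \emph{Vortex mass in a superfluid at low frequencies}, Phys. Rev. Lett. \textbf{99}, 105301 (2007).
\end{enumerate}

\clearpage
\onecolumngrid
\begin{center}
{\large\bfseries Supplemental Material}
\end{center}

\section*{S1. Flow integrals in closed form}

Measure lengths in units of \(1/q\) and times in units of \(1/q^2\). The surface \(\Sigma\) is the graph \(\mathbf x_\Sigma=(X(\sigma,t),\sigma)\) over tangent coordinates \(\sigma\in\mathbb R^2\), and \(w=X_1+iX_2\). To extract multilinear coefficients we use nilpotent amplitudes [S1]:
\[
w=\epsilon_1e^{i\chi_1}+\epsilon_2e^{i\chi_2},\qquad
\bar w=\epsilon_3e^{-i\chi_3}+\epsilon_4e^{-i\chi_4},\qquad
\chi_i=k_i\cdot\sigma-\Omega_it,\qquad \epsilon_i^2=0 .
\tag{S1}
\]
A field and its conjugate are treated as independent. We assume \(\Omega_1+\Omega_2=\Omega_3+\Omega_4\). Every quantity is then a finite sum of coefficients labeled by subsets \(I\) of the legs.

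Let \(K_I^+\) and \(-K_I^-\) be the sums of the incoming and outgoing \(k_i\) in \(I\), and let \(\Omega_I^\pm\) be the corresponding sums of the \(\Omega_i\). Coefficient \(I\) has momentum \(K_I=K_I^++K_I^-\) and frequency \(\nu_I=\Omega_I^+-\Omega_I^-\). Its angular number \(m_I\) is the number of outgoing minus incoming legs, so \(|m_I|\le2\). Nondegeneracy means \(K_I\ne0\) for every nonempty proper \(I\). A superscript \((4)\) on an integral denotes the coefficient of \(\epsilon_1\epsilon_2\epsilon_3\epsilon_4\) per unit projected area. A superscript \((2)\) denotes the analogous coefficient for one leg and its conjugate.

Let \(\Phi_0\) be the harmonic phase that winds once around \(\Sigma\). Let \(y\) be the normal vector from \(\Sigma\), \(\rho=|y|\), and \(J\) the quarter turn in a normal plane. The finite part \(\fp\int\) is the integral over \(\rho>\varrho\), with powers and logarithms of \(\varrho\) discarded as \(\varrho\to0\).

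For \(\mathcal U=\nabla\Phi_0\) or \(\partial_t\Phi_0\), the tube cutoff can be replaced by heat-kernel smoothing:
\[
\int|e^{\zeta\Delta/2}\mathcal U|^2=\int_{\rho>\varrho}|\mathcal U|^2+o(1),\qquad \varrho^2=4\zeta e^{-\gamma_E}\to0 .
\tag{S2}
\]
To see this, note that \(\mathcal U\) is a linear function of \(y/\rho^2\) plus \(O(1+|\ln\rho|)\). In normal coordinates each amplitude coefficient of the heat kernel is bounded by a Gaussian of width \(O(\sqrt\zeta)\), and smoothing changes \(\mathcal U\) by \(O(\zeta/\rho^3)\) for \(\varrho<\rho<1\). After rescaling \(y\) by \(\sqrt\zeta\), dominated convergence reduces the difference of the two integrals to its value on the tangent plane. There smoothing multiplies \(y/\rho^2\) by \(1-e^{-\rho^2/2\zeta}\), and the radial integral gives the stated \(\varrho\).

Take the Fourier transform in the fixed normal plane, with momentum \(p=p_1+ip_2\). Put \(\mu=|p|^2+K_I^2\), \(\varpi=|p|^2/4\) and \(\mathcal Z=\ln\zeta+\gamma_E\). The coefficient \(\mathsf e_I\) of \(e^{-ip\cdot X}\) has a factor \(-i\bar p/2\) for each incoming leg and \(-ip/2\) for each outgoing leg. Hence \(\mathsf e_I(p)\mathsf e_{I^c}(-p)=(-1)^{|I|}\varpi^2\). We only need the finite parts of \(\int_x^\infty\mu^je^{-\zeta\mu}d\mu\). They equal \(-x^{j+1}/(j+1)\) for \(j\neq-1\) and \(-\ln x-\mathcal Z\) for \(j=-1\). The powers of \(1/\zeta\) cancel in the sums below, because (S2) diverges only logarithmically.

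\textbf{Kinetic energy.} The flow is divergence free, and its vorticity is \(2\pi\) times the surface current [5,6]. The tangent bivector of the graph has components \(1\), \(\nabla X_1\), \(\nabla X_2\) and \(\nabla X_1\times\nabla X_2\). Plancherel's formula for \(E=\frac12\int|\nabla\Phi_0|^2\) gives
\[
\begin{gathered}
E^{(4)}=\pi\sum_{\{I,I^c\}}(-1)^{|I|}\int_{K_I^2}^\infty\frac{d\mu}{\mu}\,e^{-\zeta\mu}\bigl(\varpi^2+\tfrac12\beta_I\varpi+d_I\bigr),\\
\beta_I=-K_I^+\cdot K_{I^c}^--K_I^-\cdot K_{I^c}^+,\qquad
d_I=-\tfrac14(K_I^+\times K_I^-)(K_{I^c}^+\times K_{I^c}^-).
\end{gathered}
\tag{S3}
\]
With \(x=K_I^2\), each partition contributes
\[
(-1)^{|I|}\bigl[\tfrac32x^2-2\beta_Ix-(x^2-2\beta_Ix+16d_I)(\ln x+\mathcal Z)\bigr]
\]
to \(16E^{(4)}/\pi\). The empty set contributes nothing.

\begin{center}
\textbf{Table S1.} Contributions to \(16E^{(4)}/\pi\). The other partitions follow by relabeling.\par\smallskip
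\begin{tabular}{lllll}
\toprule
\(I\)&\(x\)&\(\beta_I\)&Coefficient of \(\ln x+\mathcal Z\)&Polynomial part\\
\midrule
\(\{1\}\)&\(a_1\)&\(a_1+c\)&\(-a_1(a_1+2c)\)&\(a_1^2/2+2a_1c\)\\
\(\{1,2\}\)&\(S\)&\(S\)&\(S^2\)&\(-S^2/2\)\\
\(\{1,3\}\)&\(T\)&\((S+T-U)/2\)&\((a_1-a_3)(a_4-a_2)\)&\(T^2/2+T(U-S)\)\\
\bottomrule
\end{tabular}
\end{center}

For the last row, put \(K=k_1-k_3\), \(n=k_1+k_3\) and \(n'=k_2+k_4\), so that \(n\cdot n'=S-U\). The logarithmic coefficient is \(K^2\,n\cdot n'-(K\times n)(K\times n')=(K\cdot n)(K\cdot n')\). Now use \(S+T+U=\sum a_i\) and \(S=a_1+a_2+2c=a_3+a_4+2c'\). The logarithmic coefficients add to \(4cc'\), and the polynomial parts add to \(TU-a_1a_2-a_3a_4+4cc'\).

Lemma 4 will show that the GP core is equivalent to the cutoff \(\varrho=qe^{-\tau_0}\), that is, \(\mathcal Z=-2\Lambda\). With this value,
\[
E^{(4)}=\pi^2g_0,\qquad
E^{(2)}=\pi\Omega_0,\qquad \Omega_0=\tfrac14a\,(2\Lambda-1-\ln a),\quad a=|k|^2 .
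\tag{S4}
\]
The quadratic term comes from the single integrand \(\pi(\varpi+a/2)/\mu\). It reproduces the known Kelvin dispersion [S2,S3].

\textbf{Time derivative of the phase.} Transport of the vorticity makes \(\partial_t\Phi_0\) the potential of a dipole layer:
\[
\Delta\partial_t\Phi_0=2\pi\nabla\cdot\bigl[(J\dot X,\,-J\dot X\cdot\nabla_\sigma X)\,\delta^2(x_\perp-X)\bigr].
\]
The two components of the layer give
\[
\widehat{(\partial_t\Phi_0)}_I=\frac{2\pi\mathsf e_I}{\mu}\left[\Omega_I+\frac{K_I\cdot(\Omega_I^+K_I^-+\Omega_I^-K_I^+)}{2\varpi}\right]
=\frac{2\pi\mathsf e_I}{\mu|p|^2}\,(\Omega_I\mu-\nu_ID_I),
\tag{S5}
\]
where \(\Omega_I=\Omega_I^++\Omega_I^-\) and \(D_I=|K_I^+|^2-|K_I^-|^2\). Setting \(K_I=0\) and letting \(p\to0\) yields
\[
\Bigl(-\int\partial_t\Phi_0\Bigr)^{(2)}=\pi\Omega,\qquad
\Bigl(-\int\partial_t\Phi_0\Bigr)^{(4)}=0 .
\tag{S6}
\]
For \(E_{\rm ac}=\frac12\int(\partial_t\Phi_0)^2\), the same radial integrals give
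\[
\frac{16}{\pi}E_{\rm ac}^{(4)}=-\sum_{\{I,I^c\}}(-1)^{|I|}\Bigl[\Omega_I\Omega_{I^c}\,x+\nu_I(\Omega_ID_{I^c}-\Omega_{I^c}D_I)(\ln x+\mathcal Z)+\frac{\nu_I^2D_ID_{I^c}}{x}\Bigr].
\tag{S7}
\]

On the family (5), write \(a=\lambda^2\). Then \(S=a+1\), \(T=4a/S\) and \(U=(a-1)^2/S\). First take \(\Omega_i=a_i\). The contributions to (S7) are
\[
\begin{array}{ll}
\{1\},\{3\}:\ 2a^2-2a^2S(\ln a+\mathcal Z)\ \text{each},\qquad&
\{2\},\{4\}:\ 2a-2S\mathcal Z\ \text{each},\\[2pt]
\{1,2\}:\ 2S^3(\ln S+\mathcal Z),&
\{1,3\}:\ -4aT,\qquad \{1,4\}:\ 2S^2U(\ln U+\mathcal Z).
\end{array}
\]
The terms in \(\mathcal Z\) cancel, and the polynomial terms add to \(STU\). By (4), \(16\pi f=S^2\ln S+SU\ln U-2a^2\ln a+TU-2a\). The total is therefore \(32\pi Sf+S(4a-TU)=32\pi Sf+ST^2\). Since (S7) is quadratic in the frequencies, \(\Omega_i=\ell a_i/2+O(1)\) gives
\[
E_{\rm ac}^{(4)}=\pi^2\ell^2\left[\frac S2f(\lambda)+\frac{\lambda^4}{4\pi S}\right]+O(\ell).
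\tag{S8}
\]

\section*{S2. The microscopic coupling}

In the original units the vortex is \(\psi_0=f_0(R)e^{i\vartheta}\). Its profile is positive and increasing, with \(f_0\sim f_0'(0)R\) at the origin. At infinity it has a differentiable expansion \(f_0=1-1/(4R^2)+\cdots\) in even powers [S4]. With \(e(\psi)=\frac12|\nabla\psi|^2+\frac12(|\psi|^2-1)^2\), the action is \(\mathcal A=-\int[\operatorname{Im}(\bar\psi\partial_t\psi)+e(\psi)]\).

Let \(u,v\) be the particle and hole components of a perturbation with angular number \(m\), momentum \(K\) and frequency \(\nu\). In the amplitude and phase variables \(Z_\pm=(u\pm v)/\sqrt2\), the linearized operator is
\[
P=\mathsf H_m+\tfrac12K^2-\nu\eta,\qquad
\mathsf H_m=\begin{pmatrix}\mathsf L_++\frac{m^2}{2R^2}&\frac{m}{R^2}\\[2pt] \frac{m}{R^2}&\mathsf L_-+\frac{m^2}{2R^2}\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\tag{S9}
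\]
Here \(\mathsf L_-=-\frac12(\partial_R^2+R^{-1}\partial_R-R^{-2})+f_0^2-1\) and \(\mathsf L_+=\mathsf L_-+2f_0^2\). Inner products use the measure \(2\pi R\,dR\).

The Kelvin mode is the lowest-frequency solution of \(PZ=0\) with \(m=-1\) and \(\langle Z,\eta Z\rangle=1\). We take it real, with \(u(0)>0\). Let \(\psi_i\) be the four modes, conjugated for outgoing legs. Let \(\psi_{ij}\) be the square-integrable solutions of the GP equation at order \(\epsilon_i\epsilon_j\). Then
\[
g_{\rm GP}=-\mathcal A\Bigl[\psi_0+\sum_i\epsilon_i\psi_i+\sum_{i<j}\epsilon_i\epsilon_j\psi_{ij}\Bigr]^{(4)}.
\tag{S10}
\]
Expanding the action gives the contact term and three exchange terms. This is the real coefficient defined in Eq.~(S13) of Ref.~[9]; see Lemma 4 there. As in that lemma, we will use the fact that adding third- or fourth-order fields leaves (S10) unchanged. Such fields multiply the equations for \(\psi_i\) and \(\psi_0\), respectively.

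\section*{S3. Matching to all orders and the first correction}

\textbf{Theorem.} Let the resonant quartet stay in a compact set on which \(a_i,S,T,U>0\).

(a) There are polynomials \(g_n\) in \(\ell\), with coefficients smooth in the \(k_i\), such that for every \(N\ge1\)
\[
q^{-4}g_{\rm GP}=\sum_{n<N}q^{2n}g_n+O(q^{2N-1})\qquad(q\to0).
\tag{S11}
\]
The polynomial \(g_0\) is (4), and \(\deg g_1\le3\).

(b) On the family (5), \(g_1=-\lambda^4\ell^2/[4\pi(1+\lambda^2)]+O(\ell)\).

The remainders keep their order under differentiation along any family of resonant quartets whose derivatives are bounded uniformly in \(q\).

\medskip
Lemma 1 bounds the inverses of the exact operators by powers of \(1/q\). Lemmas 2 and 3 construct a field whose residual is smaller than any given power of \(q\), so these losses are harmless. Lemma 4 evaluates its action, and Lemma 5 disposes of the core terms on the reflected family. The constant \(C\) may change from line to line.

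\subsection*{Lemma 1. Response bounds and isolation of the Kelvin mode}

There is \(c_0>0\) such that \(P\ge K^2/4\) for \(m=0,\pm2\) and \(\nu^2\le c_0K^2/4\). For \(m=-1\), the self-adjoint operator
\[
\mathsf G=(\mathsf H_{-1}+K^2/2)^{-1/2}\,\eta\,(\mathsf H_{-1}+K^2/2)^{-1/2}
\]
has at most one spectral value above \(C/|K|\), counted with multiplicity.

\emph{Proof.} The first assertion is a weak form of Lemma 1 of Ref.~[9]. Since \(\mathsf L_-f_0=0\) and \(f_0>0\), we have \(\mathsf L_-\ge0\). The operator \(\mathsf L_+\) then has no nonpositive eigenvalue, and its essential spectrum starts at \(2\). Hence \(\mathsf L_+\ge c_0>0\). The \(m\)-dependent part of \(\mathsf H_m\) is nonnegative for \(m=0,\pm2\). The claim follows from \(2|\nu|\|Z_+\|\|Z_-\|\le c_0\|Z_+\|^2+\nu^2\|Z_-\|^2/c_0\).

For \(m=-1\), the translation mode is \((u,v)=(t_+,-t_-)\) with \(t_\pm=f_0/R\pm f_0'\). Both functions are positive, because \((R^3(f_0/R)')'=-2R^2(1-f_0^2)f_0<0\). Write \((u,v)=(t_+\xi_+,-t_-\xi_-)\). Integration by parts gives the ground-state identity (Eq.~(S23) of Ref.~[9]; see also [S5])
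\[
Q:=\langle Z,\mathsf H_{-1}Z\rangle=\int\Bigl[\tfrac12t_+^2|\xi_+'|^2+\tfrac12t_-^2|\xi_-'|^2+f_0^2t_+t_-|\xi_+-\xi_-|^2\Bigr]2\pi R\,dR .
\tag{S12}
\]
Now \(\sqrt2Z_+=t_-(\xi_+-\xi_-)+2f_0'\xi_+\). The first term has squared norm at most \(CQ\), since \(t_-\le Cf_0^2t_+\). On the codimension-one subspace \(u(1)=0\), the Cauchy--Schwarz inequality gives \(|\xi_+(R)|^2\le C(R^2+|\ln R|)Q\). Since \(f_0'=O(R^{-3})\), it follows that \(\|Z_+\|^2\le CQ\) there. On this subspace,
\[
|\langle Z,\eta Z\rangle|\le2\|Z_+\|\|Z_-\|\le C|K|^{-1}\bigl(Q+\tfrac12K^2\|Z\|^2\bigr),
\]
and the min--max principle completes the proof. \(\square\)

\subsection*{Lemma 2. The core problem}

Call a function tempered if it has a differentiable asymptotic series at infinity in decreasing integer powers of \(R\), with coefficients polynomial in \(\ln R\). Fix a radial bump function \(b\ge0\) with \(\int b|\nabla\psi_0|^2=1\).

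Let \(|m|\le2\). Prescribe a tempered source that is smooth in the plane, and prescribe the coefficient of \(R^{|m|}\) in \(Z_-\). If \(|m|\ne1\), the equation \(\mathsf H_mZ=\text{source}\) has a unique smooth tempered solution. If \(|m|=1\), the same holds when an unknown multiple \(F\) of \(b\) times the translation mode is added to the source and the perturbation is required to vanish at the origin. The number \(F\) is also unique.

\emph{Proof.} At infinity \(\mathsf L_+=2-\frac12\Delta_R+O(R^{-2})\) and \(\mathsf L_-=-\frac12\Delta_R+O(R^{-4})\), where \(\Delta_R\) is the radial Laplacian. In a formal series, each term of \(Z_+\) is thus found algebraically and each term of \(Z_-\) from an Euler equation. Borel summation and variation of constants turn this series into a solution near infinity. The four homogeneous solutions behave as \(Z_+\sim R^{-1/2}e^{\pm2R}\) and \(Z_-\sim R^{\pm|m|}\), the latter replaced by \(1\) and \(\ln R\) for \(m=0\).

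The solutions smooth at the origin form a two-dimensional affine space. We impose two linear conditions: no growing exponential, and the prescribed coefficient. For \(|m|=1\) there is one more unknown and one more condition. The linear system is square, so it suffices to prove uniqueness.

For \(m=0\) the equations decouple. Positivity of \(\mathsf L_+\) gives \(Z_+=0\), and the smooth phase solution is a multiple of \(f_0\), which is fixed by its limit. For \(|m|\ge1\) the difference of two solutions is \(O(R^{-|m|})\), so integration by parts leaves no boundary term. If \(|m|=2\), positivity of \(\mathsf H_m\) makes the difference vanish. If \(|m|=1\), pairing with the translation mode shows that the two values of \(F\) agree. By (S12) the difference is then a translation, and the condition at the origin removes it. \(\square\)

Related solvability results are proved in [S6].

\subsection*{Lemma 3. Matched expansions}

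Return to the units of S1, and prescribe the surface (S1) with \(|\Omega_i|\le C\ell\). For \(\rho\le1\) use normal coordinates \(\mathbf x=\mathbf x_\Sigma(\sigma,t)+y_a\mathbf n_a(\sigma,t)\), with an orthonormal frame that is covariant under rotations of the fixed normal plane. Interpolate radially to the laboratory coordinates at \(\rho\ge2\). This map differs from the identity by nilpotent terms. It is therefore invertible, and composition with it is a finite Taylor expansion. Put \(Y=y/q\) and \(R=|Y|\).

We hold the core on \(\Sigma\) by a normal force \(\mathbf F(\sigma,t)\), in the spirit of Ref.~[14]. The forced equation is
\[
i\partial_t\psi+\tfrac12\Delta\psi-q^{-2}(|\psi|^2-1)\psi=-q^{-1}b(R)\,\mathbf F\cdot\nabla_Y\psi_0 .
\tag{S13}
\]
It has a formal solution that vanishes on \(\Sigma\), with \(\mathbf F=\mathbf F_0+q^2\mathbf F_2+\cdots\) and matched inner and outer series
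\[
\psi=\psi_0(Y)+\sum_{j\ge1}q^j\Psi_j(Y,\sigma,t),\qquad
\psi=e^{h+i\Phi},\quad h=q^2h_2+q^4h_4+\cdots,\quad \Phi=\Phi_0+q^2\Phi_2+\cdots .
\tag{S14}
\]
Every term is polynomial in \(\ell\) and the \(\Omega_i\), and smooth in the \(k_i\). For any \(N\), truncating and gluing gives a smooth field whose proper coefficients solve (S13) up to \(O(q^N)\) in any fixed Sobolev norm.

\emph{Proof.} We follow the matching induction of [S7]. At each order, and for each \(I\), the inner equation is the problem of Lemma 2 with a source built from earlier orders. The outer equations are
\[
1-e^{2h}=q^2\bigl[\partial_t\Phi+\tfrac12|\nabla\Phi|^2-\tfrac12\Delta h-\tfrac12|\nabla h|^2\bigr],\qquad
\Delta\Phi=-2(\partial_th+\nabla h\cdot\nabla\Phi).
\tag{S15}
\]
The first gives \(h_i\) algebraically. The second, solved in order of increasing \(|I|\), is an inhomogeneous modified Bessel equation of order \(|m_I|\) in the variable \(|K_I|\rho\).

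For nonempty proper \(I\), variation of constants gives exponentially decaying solutions with expansions in powers and logarithms at \(\rho=0\). The one free multiple of the decaying Bessel function sets the coefficient of \(\rho^{-|m|}\), or of \(\ln\rho\) if \(m=0\). For the full set \(K_I=m_I=0\), and we set the coefficient of \(\ln\rho\) in the same way and choose the additive constant to be zero. This last phase may grow logarithmically. It is radial and static, so it does not enter the quartic Lagrangian at \(\rho\ge2\).

In the overlap, expand \(h\) and \(\Phi-\vartheta\) in entries \((q/\rho)^i\rho^j\), with coefficients polynomial in \(\ln\rho\) and \(\ell\). Inner order \(j\) supplies row \(j\), and outer order \(i\) supplies column \(i\). In normal coordinates, \(\rho^2\partial_t\) and \(\rho^2(\Delta-\Delta_y)\) both raise \(j\). Hence (S15) determines entry \((i,j)\) from the other entries with \(i'\le i\) and \(j'\le j\), except for the coefficient of a harmonic monomial. Such a monomial occurs only if \(j-i=\pm|m|\).

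Row 0 is \(\psi_0\). Column 0 is the harmonic phase with \(\Phi_0-\vartheta\) bounded at \(\Sigma\), which is the phase used in S1. Rotate the normal frame so that \(\Phi_0-\vartheta\to0\) on \(\Sigma\). Then row 0 and column 0 agree.

Suppose that rows and columns below \(n\) have been built and agree where they cross. For \(m\ne0\), build row \(n\) by Lemma 2, taking the growing coefficient from entry \((n-|m|,n)\). Build column \(n\), taking the singular coefficient from entry \((n,n-|m|)\). Either coefficient is set to zero if \(n<|m|\). For \(m=0\) both data belong to entry \((n,n)\). The row fixes the coefficient of \(\ln\rho\), which is unaffected by adding the phase mode \(i\psi_0\). The column then fixes the constant, and the phase mode passes it back to the row.

All harmonic coefficients now agree. The recursion makes the remaining common entries agree, and it produces none with a negative index. The equations and prescriptions are invariant under \((q,Y,\psi)\to(-q,-Y,-\psi)\) at fixed \(\ell\). Therefore only even \(i\), only \(j\equiv m\pmod2\), and only even powers in \(\mathbf F\) occur.

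Finally, truncate both series at order \(n\) and join them with a cutoff at \(\rho\asymp q^{1/2}\), keeping the exact \(\psi_0\) as the zeroth coefficient. An omitted entry is \(O(q^{(i+j)/2}\ell^C)\) there. Differentiation and the return to laboratory coordinates lose a power of \(q\) that does not depend on \(n\). Taking \(n\) large proves the residual bound. \(\square\)

\subsection*{Lemma 4. The reduced action}

Let \(\mathbf H\) be the mean-curvature vector and \(\mathbf V\) the normal velocity of \(\Sigma\). In the rotated frame put \(\alpha=\mathbf n_1\cdot\nabla_\Sigma\mathbf n_2\) and \(\alpha_t=\mathbf n_1\cdot\partial_t^\perp\mathbf n_2\), where \(\partial_t^\perp\) follows the normal motion. Let \(B=\partial_t\Phi_0+\frac12|\nabla\Phi_0|^2\). The coefficients \((2)\) and \((4)\) of the action of the glued field have expansions \(\mathcal A_0+q^2\mathcal A_1+\cdots\), polynomial in \(\ell\) and the \(\Omega_i\) at each order, with
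\[
\mathcal A_0=-\int\partial_t\Phi_0-\tfrac12\fp\int|\nabla\Phi_0|^2-\pi(\ell+\tau_0)\int d\Sigma,
\tag{S16}
\]
\[
\mathcal A_1=\tfrac12\fp\int B^2+\int d\Sigma\,\Bigl[\pi(\ell+\kappa)\bigl(\alpha_t+\tfrac12|\alpha|^2-\tfrac12|\mathbf V|^2\bigr)+\kappa_1|\mathbf H|^2+\mathbf F_0\cdot\mathbf L\Bigr].
\tag{S17}
\]
Here \(\kappa\) is a constant, \(\kappa_1\) is a polynomial in \(\ell\), and \(\mathbf L\) is a linear combination of \(\mathbf H\), \(J\mathbf H\) and \(\mathbf F_0\) with coefficients polynomial in \(\ell\). The total degree of \(\mathcal A_1\) in \((\ell,\Omega_i)\) is at most three. For the variation \(\delta=\epsilon_i\partial/\partial\epsilon_i\),
\[
\delta\mathcal A_0=\int\mathbf F_0\cdot\delta\mathbf x_\Sigma\,d\Sigma .
\tag{S18}
\]

\emph{Proof.} Split the action at \(\rho=\varrho\asymp q^{1/2}\). Up to an arbitrarily high power of \(q\), each part is a finite sum of powers and logarithms of \(q\) and \(\varrho\). The two integrands have the same overlap series, so all terms that depend on \(\varrho\) cancel. The action is therefore the sum of the inner and outer finite parts, with \(\ln(\varrho/q)\) replaced by \(\ell\) in the inner one. Odd inner orders have odd angular number and integrate to zero.

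\emph{Inner region.} The time derivative at fixed \(\mathbf x\) is \(\partial_t^\perp+\alpha_t\partial_\vartheta-\mathbf V\cdot\nabla_y\), plus \(O(\rho)\) times a tangential derivative. Write \(\Psi\) for the inner series and \(\mathrm{II}\) for the second fundamental form. The Lagrangian per unit area is
\[
\int d^2Y\,\bigl[1-q\,\mathbf H\cdot Y+q^2\det(Y\cdot\mathrm{II})\bigr]
\Bigl\{-e(\Psi)+q\,\mathbf V\cdot\operatorname{Im}(\bar\Psi\nabla_Y\Psi)-q^2f_0^2\bigl(\alpha_t+\tfrac12|\alpha|^2\bigr)+O(q^3)\Bigr\},
\tag{S19}
\]
where \(e\) involves only \(\nabla_Y\). Order \(q^0\) gives \(-\pi(\ell+\tau_0)\).

The Galilean substitution \(\Psi=e^{iq\mathbf V\cdot Y}\tilde\Psi\) turns the first two terms in braces into \(-e(\tilde\Psi)+\frac12q^2|\mathbf V|^2|\tilde\Psi|^2\). The source for \(\tilde\Psi_1\) is \((b\mathbf F_0-\frac12\mathbf H)\cdot\nabla_Y\psi_0\). The translations are the only smooth tempered homogeneous solutions with \(|m|=1\): pairing with them excludes growth like \(R\), and (S12) handles the decaying case. Hence \(\tilde\Psi_1\) is a fixed linear function of \((\mathbf H,\mathbf F_0)\).

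At order \(q^2\) there are four kinds of terms.
\begin{enumerate}
\item Terms proportional to \(f_0^2\). The finite part of \(\int f_0^2\,d^2Y\) is \(-\pi(\ell+\kappa)\), since \(1-f_0^2\sim1/(2R^2)\). They give the first surface term in (S17).
\item The determinant in (S19). Its angular mean is proportional to the Gauss curvature, which is a total divergence.
\item Terms containing \(\tilde\Psi_1\). They give a quadratic form in \((\mathbf H,\mathbf F_0)\).
\item The term linear in \(\tilde\Psi_2\). Since \(\psi_0\) is stationary, it equals \(-\oint f_0f_0'\operatorname{Re}(\tilde\Psi_2/\psi_0)\), and \(Rf_0f_0'=O(R^{-2})\). The second-order part of \(\ln|\Psi|\) grows only logarithmically, because \(h\) has no column 0. Only \(\frac12\operatorname{Re}[(\tilde\Psi_1/\psi_0)^2]\) can leave a finite part, which is again quadratic in \((\mathbf H,\mathbf F_0)\).
\end{enumerate}

\emph{Outer region.} By (S15), \(e^{2h}=1-q^2B+O(q^4)\). The Lagrangian density is
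\[
-B+q^2\bigl[\tfrac12B^2-\partial_t\Phi_2-\nabla\Phi_0\cdot\nabla\Phi_2\bigr]+O(q^4).
\]
Its first term completes (S16). Because \(\Phi_0\) is harmonic and the selected coefficient has zero frequency, the terms in \(\Phi_2\) reduce to
\[
\oint_{\rho=\varrho}\Phi_2\,\bigl(\partial_\rho\Phi_0-\mathbf V\cdot y/\rho\bigr).
\]
Row 0 has no phase correction, so \(\Phi_2\) starts with its \(1/\rho\) entry from row 1. The finite part pairs this with the leading entry of the bracket, also from row 1. The Galilean phase \(\mathbf V\cdot y\) is absent from the first factor and cancels in the second. This finite part is thus one more quadratic form in \((\mathbf H,\mathbf F_0)\). Invariance under rotations of the normal plane reduces the sum of these forms to the last two terms of (S17).

\emph{Force and degree.} At fixed \(\mathbf x\), the leading variation of the field in the core is \(\delta\psi=-q^{-1}\delta\mathbf x_\Sigma\cdot\nabla_Y\psi_0\). Pairing it with (S13) and using the normalization of \(b\) gives (S18). In particular \(\mathbf F_0\) has degree one in \((\ell,\Omega_i)\).

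The logarithms of \(\varrho\) cancel at each order, so the finite parts may equally be evaluated at \(\ln\varrho=-\ell\). The coefficients of the surface terms depend only on \(\ln(\varrho/q)\) and then become constants, so these terms have degree at most two. Near the surface,
\[
\Phi_0=\vartheta+(\mathbf u-\tfrac12J\mathbf H\ln\rho)\cdot y+O(\rho^2|\ln\rho|^C),
\]
with \(\mathbf u\) independent of \(\ell\) and \(\Omega_i\). The last term enters the \(\rho^{-2}\) part of \(B^2\) only through a \(\vartheta\) derivative, which averages to zero. The averaged \(\rho^{-2}\) part, including the Jacobian, thus has degree two in \((\ln\rho,\Omega_i)\). Integration over \(-\ell<\ln\rho<0\) gives degree three. \(\square\)

\subsection*{Lemma 5. Core terms on the reflected family}

On (5), the quartic coefficients of \(\int|\mathbf V|^2d\Sigma\) and \(\int|\mathbf H|^2d\Sigma\) vanish. The quartic coefficient of \(\int\alpha_t\,d\Sigma\) is linear in the frequencies and vanishes when \(\Omega_i\propto a_i\).

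\emph{Proof.} Put \(\mathcal Q=\nabla w\cdot\nabla w\). Its coefficient on legs 1,2 is \(-2c\), and that of \(\bar{\mathcal Q}\) on legs 3,4 is \(-2c'\). Every quartic term containing \(\mathcal Q\), \(\bar{\mathcal Q}\) or their derivatives therefore vanishes.

Let \(\xi\) be a vector in the fixed normal plane, written as a complex number. The squared length of its projection normal to \(\Sigma\), times the area density, is
\[
|\xi|^2+\tfrac12|\nabla w|^2|\xi|^2-\sum_i(\partial_iX\cdot\xi)^2+\cdots
=|\xi|^2-\tfrac12\operatorname{Re}(\mathcal Q\bar\xi^2)+\cdots .
\]
The vector \(\mathbf V\) is the projection of \(\xi=\dot w\), and \(\mathbf H\) is that of \(\xi=\Delta w-\frac12\nabla\bar w\cdot\nabla\mathcal Q+\cdots\). This proves the first assertion.

For the second, let \(\mathbf n_a^0\) be the symmetric orthonormalization of the normals \((\mathbf e_a,-\nabla X_a)\). Let \(\phi\) be the value of \(\Phi_0-\vartheta\) on \(\Sigma\) in this frame. Then \(\alpha_t=\partial_t^\perp\phi+\mathbf n_1^0\cdot\partial_t^\perp\mathbf n_2^0\).

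The first term integrates to \(\int\phi\,\mathbf H\cdot\mathbf V\,d\Sigma\), and both factors start at second order. The coefficient of \(\mathbf H\cdot\mathbf V\) on an incoming leg \(i\) and an outgoing leg \(j\) is proportional to \(a_j\Omega_i-a_i\Omega_j\), which vanishes.

For the second term, put \(M_{ab}=\nabla X_a\cdot\nabla X_b\). The Gram matrix of the normals is \(1+M\), and the area density is \(\det(1+M)^{1/2}\). Expanding \((1+M)^{-1/2}\) gives
\[
\det(1+M)^{1/2}\,\mathbf n_1^0\cdot d\mathbf n_2^0=\varsigma-\tfrac18[M,dM]_{12}+O(w^6),\qquad
\varsigma=\tfrac12\operatorname{Im}(\nabla\bar w\cdot d\nabla w).
\]
The commutator involves only the traceless part of \(M\), that is, \(\mathcal Q\) and \(\bar{\mathcal Q}\). Since \(\partial_t^\perp=\partial_t-(\dot X\cdot\partial_iX)\partial_i+\cdots\), the only remaining quartic term is \(-(\dot X\cdot\partial_iX)\varsigma_i\). Its coefficient is
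\[
\tfrac18\sum(k_1\cdot k_3)\,(k_1+k_3)\cdot(\Omega_2k_4+\Omega_4k_2)=\frac{a(a-1)}{S^2}\,(a\Omega_2-\Omega_1).
\]
The sum runs over the four terms generated by \(1\leftrightarrow2\) and \(3\leftrightarrow4\). We used \(\Omega_3=\Omega_1\), \(\Omega_4=\Omega_2\), \(k_1\cdot k_3=a(a-1)/S\), \(k_2\cdot k_4=(1-a)/S\) and \(k_1\cdot k_4=k_2\cdot k_3=2a/S\). The result vanishes when \(\Omega_1=a\Omega_2\). \(\square\)

\subsection*{Completion of the proof}

\emph{Exact modes.} By (S2), the last two terms of (S16) equal \(-E\) with \(\varrho=qe^{-\tau_0}\). Equations (S4) and (S6) then give
\[
\mathcal A^{(2)}=\pi(\Omega-\Omega_0)+O(q^2\ell^3),\qquad \mathcal A_0^{(4)}=-\pi^2g_0 .
\tag{S20}
\]
As in (S18), \(\mathcal A^{(2)}\) is the first-order force times a factor bounded away from zero. Solving \(\mathcal A^{(2)}=0\) by iteration gives \(\Omega\) as a series in \(q^2\), polynomial in \(\ell\) at each order. At this frequency the first-order field is an unforced solution to arbitrarily high order.

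In the original units this field gives an approximate eigenvector of \(\mathsf G\). Its eigenvalue is \((q^2\Omega)^{-1}\asymp(q^2\ell)^{-1}\), far above the bound \(C/q\) of Lemma 1. The top of the spectrum is therefore a simple isolated eigenvalue, and it is the reciprocal of the Kelvin frequency. The spectral theorem and elliptic regularity show that the exact frequency, and the exact mode with unit core displacement, differ from the constructed ones by \(O(q^N)\) for any \(N\). The modes are compared in \(H^2\).

Now use the exact resonant frequencies in Lemma 3. The first-order force is \(O(q^N)\), and angular symmetry allows no second-order force. The second-order fields therefore solve the exact response equations up to \(O(q^N)\). Their momenta are comparable to \(q\) and their frequencies are \(O(q^2\ell)\). By Lemma 1 they too agree with the exact responses to arbitrarily high order. The third- and fourth-order fields, which are bounded by fixed powers of \(1/q\), then affect the quartic action only by \(O(q^N)\).

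Since \(\mathcal A^{(2)}=-\langle Z,PZ\rangle\), the Krein norm of a mode with unit displacement is \(\mathcal N_i=\partial_\Omega\mathcal A^{(2)}\) on shell. The frequency dependence of \(Z\) drops out because \(PZ=0\). Restoring units in (S10) gives
\[
q^{-4}g_{\rm GP}=-\frac{\mathcal A^{(4)}}{\sqrt{\mathcal N_1\mathcal N_2\mathcal N_3\mathcal N_4}}+O(q^N)\qquad\text{for every }N .
\tag{S21}
\]
Inserting the series gives (S11). Lemma 4 shows that \(\mathcal N_i=\pi+O(q^2\ell^2)\), and hence that \(\deg g_1\le3\).

By Lemma 1, each momentum derivative of an exact mode or response costs at most a fixed power of \(1/q\). The same is then true of the remainder in (S11). That remainder can be made smaller than any power of \(q\) by increasing \(N\). The interpolation inequality between the \(C^0\) and \(C^{j+1}\) norms makes its first \(j\) derivatives arbitrarily small as well, and the terms added to reach the larger \(N\) are smooth. This proves the derivative estimates. The same argument applies to the frequencies.

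\emph{The coefficient in (b).} The integral \(\fp\int B^2\) has no explicit dependence on \(\ell\) and is quadratic in the \(\Omega_i=\ell a_i/2+O(1)\). Its contribution to \(\mathcal A_1^{(4)}\) is therefore (S8) up to \(O(\ell)\). By Lemma 5, and because \(\alpha\) is independent of \(\ell\) and the frequencies, the surface terms other than \(\mathbf F_0\cdot\mathbf L\) contribute \(O(\ell)\).

On shell, \(\mathbf F_0\) starts at third order in the amplitudes, up to \(O(q^2\ell^C)\). The first-order coefficient of \(\mathbf L\) is a complex multiple \(\theta_i\) of the displacement of leg \(i\). Equal wave numbers give \(\theta_3=\bar\theta_1\) and \(\theta_4=\bar\theta_2\). By (S18), the force term adds \(\mathcal A_0^{(4)}\sum_i\theta_i\) to \(\mathcal A_1^{(4)}\) and \(2\pi q^2\operatorname{Re}\theta_i\) to \(\mathcal N_i\).

One other part of \(\partial_\Omega\mathcal A_1^{(2)}\) is larger than \(O(\ell)\). It comes from the inertia \(-\frac12\pi\ell|\mathbf V|^2\) and equals \(-\pi\ell\Omega_i\). Thus
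\[
\begin{aligned}
-\pi^{-2}\mathcal A^{(4)}&=f\Bigl(1+q^2\sum_i\theta_i\Bigr)-q^2\ell^2\Bigl[\frac S2f+\frac{\lambda^4}{4\pi S}\Bigr]+O(q^2\ell),\\
\pi^{-1}\mathcal N_i&=1+2q^2\operatorname{Re}\theta_i-\tfrac12q^2\ell^2a_i+O(q^2\ell).
\end{aligned}
\tag{S22}
\]
In (S21) the \(\theta_i\) cancel. Since \(\sum_ia_i=2S\), the terms \(Sf/2\) cancel too. This leaves (7). \(\square\)

\section*{S4. Zeros of the coupling}

\textbf{Reflected family.} Differentiating (6), as in Eq.~(S44) of Ref.~[9], gives \(f'=\lambda G(x)/2\pi\) with
\[
G=(x-1)\ln\frac{x-1}{x}+\ln\frac{x+1}{x}+\frac{x}{x+1}-\frac{8x}{(x+1)^3},\qquad
G''=\frac{x\,(z^2-40z+108)}{(x-1)(x+1)^5},\quad z=x+\frac1x .
\tag{S23}
\]
We use this on the whole range \(x>1\). There \(z\) increases from \(2\) to \(\infty\), and the quadratic has roots \(20\pm\sqrt{292}>2\). So \(G''\) has the sign sequence \(+,-,+\).

Since \(G'\to0\) at infinity, \(G'\) is negative on the last of these three intervals. It therefore has at most two zeros. Since \(G\to0\) at infinity, \(G\) is positive on its last interval of monotonicity, so it too has at most two zeros.

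Now \(8\pi f(1)=2\ln2-1>0\), \(G(1)=\ln2-\frac12>0\), \(f(3/2)<0\) [9], and
\[
8\pi f=\ln x-\frac92+\frac{44}{3x}-\frac{281}{12x^2}+\frac{472}{15x^3}+O(x^{-4})\longrightarrow+\infty .
\tag{S24}
\]
Hence \(f\) has exactly two critical points, a positive maximum followed by a negative minimum. It has exactly two zeros, and both are simple.

The first zero is \(\lambda_*\simeq1.4691\), where \(G\simeq-0.2049\). From (S24), the second is at \(x\simeq74.18\), where \(G\simeq5.46\times10^{-3}\).

The theorem gives \(q^{-4}g_{\rm GP}\to f\) in \(C^1\) on compact subsets of \((1,\infty)\). For small \(q\), the coupling is therefore strictly monotone near each zero of \(f\) and nonzero elsewhere. Substituting its zeros into (7) gives (8). The coefficient of \(q^2\ell^2\) there equals \(\lambda_0^3/[2(1+\lambda_0^2)G(\lambda_0^2)]\), which yields (9).

\textbf{Nodal surface.} With total momentum \(k_0\) and \(S=|k_0|^2\), write
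\[
k_{1,2}=\tfrac12k_0\pm\sqrt{S/4-c}\;\hat n,\qquad
k_{3,4}=\tfrac12k_0\pm\sqrt{S/4-c'}\;\hat n' .
\]
Since \(a_1+a_2=S-2c\), the dispersion (S4) turns the resonance condition into
\[
\Lambda(c'-c)=\tfrac14\Bigl(\sum_{i=1,2}-\sum_{i=3,4}\Bigr)a_i(1+\ln a_i)+O(q^2\ell^3).
\]
On a compact set of nondegenerate quartets, the implicit function theorem gives \(c'=c+O(1/\Lambda)\), together with all derivatives in \((k_0,\hat n,\hat n',c)\). The theorem and (4) then give
\[
q^{-4}g_{\rm GP}=-\frac{\Lambda c^2}{2\pi}+r(c),
\tag{S25}
\]
with \(r\) bounded in \(C^2\) uniformly in \(q\). Every zero thus has \(c=O(\Lambda^{-1/2})\).

Fix \((k_0,\hat n,\hat n')\) so that the quartet with \(c=c'=0\) is nondegenerate. Then \(r(0)=f_\perp+O(1/\Lambda)\). For small \(q\), the right side of (S25) is strictly concave in \(c\), and its maximum is \(f_\perp+O(1/\Lambda)\). It has no zero if \(f_\perp<0\). If \(f_\perp>0\) it has exactly two, both simple, and \(r(c)=f_\perp+O(\Lambda^{-1/2})\) at these points gives (10). The conclusions are uniform where \(|f_\perp|\) is bounded away from zero.

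To evaluate \(f_\perp\), let \(\varphi_1,\varphi_3\) be the angles of \(k_1,k_3\) from \(k_0\), and insert
\[
a_1=S\cos^2\varphi_1,\quad a_2=S-a_1,\quad a_3=S\cos^2\varphi_3,\quad a_4=S-a_3,\quad T=S\sin^2(\varphi_1-\varphi_3),\quad U=S-T
\]
into (4). The reflected family is the line \(\varphi_3=-\varphi_1\), on which \(f_\perp=f\) when \(a_2=1\).

\section*{Supplemental references}
\noindent S1. A. A. Rosly and K. G. Selivanov, \emph{On amplitudes in self-dual sector of Yang--Mills theory}, Phys. Lett. B \textbf{399}, 135 (1997).

\noindent S2. L. P. Pitaevskii, \emph{Vortex lines in an imperfect Bose gas}, Sov. Phys. JETP \textbf{13}, 451 (1961).

\noindent S3. P. H. Roberts, \emph{On vortex waves in compressible fluids. II. The condensate vortex}, Proc. R. Soc. Lond. A \textbf{459}, 597 (2003).

\noindent S4. R.-M. Herv\'e and M. Herv\'e, \emph{\'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11}, 427 (1994).

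\noindent S5. M. del Pino, P. Felmer, and M. Kowalczyk, \emph{Minimality and nondegeneracy of degree-one Ginzburg--Landau vortex as a Hardy's type inequality}, Int. Math. Res. Not. \textbf{2004}, 1511 (2004).

\noindent S6. M. del Pino, R. Juneman, and M. Musso, \emph{Solvability for the Ginzburg--Landau equation linearized at the degree-one vortex}, arXiv:2410.12646.

\noindent S7. A. M. Il'in, \emph{Matching of Asymptotic Expansions of Solutions of Boundary Value Problems} (American Mathematical Society, Providence, 1992).

\end{document}
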